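\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\ind{\mathbb{I}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\sH{\mathcal{H}}
\def\sC{\mathcal{C}}
\def\ve{\varepsilon}
\def\Phat{\widehat{P}^n}
\def\qhat{\widehat{q}^{\,n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Diffusive Limit-Order Book Models\\ Can Be Manipulated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add a strategic trader to a stationary ergodic limit-order book whose order flow may depend in any way on the public history. We assume a second moment and a mild condition on cancellations. If the price is generated by the order flow, then either it stays bounded in $L^2$ or the trader can manipulate it at a profit that survives any fee. In particular, every such model with a Brownian price limit can be manipulated. The proof rests on a diffusion limit in which the trader moves the price without moving his position. In Poisson models he earns a round-trip profit of order $T^2$ in time $T$.
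\end{abstract}

\section{Introduction and Main Results}

Limit orders, market orders and cancellations arrive at an exchange, and a price $P$ emerges from the queues they create. In the Poisson models of Smith, Farmer, Gillemot \& Krishnamurthy \cite{SFGK}, Cont, Stoikov \& Talreja \cite{CST}, and Almost, Lehoczky, Shreve \& Yu \cite{ALSY}, the rate of each message is a function of the current book. In Hawkes and generative models it is a function of the public history.

Two things are wanted from such a model. One is a diffusion limit, as in \cite{AJ,ALSY,CdL,HR}. The other is a market in which a strategic trader can be placed, with the remaining participants reacting to his messages as they would to anyone's, as in \cite{HLR,Nig}. For this purpose the trader should be unable to make money merely by pushing the price up and down. We prove that, under weak assumptions, a model whose price is generated by its order flow cannot meet both requirements.

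Let $W_T$ be the trader's gain by time $T$, marked to market, let $q_T$ be his position, and let $\nu_T$ be the number of orders he has sent. We call the market {\em manipulable} if, for every constant $C$, some horizon and strategy give
\begin{equation}\label{manip}
W_T-Cq_T^2-C\nu_T
\end{equation}
a positive expectation. The second term is a charge for liquidating the final position. The third is an arbitrarily large fee per order, so that earning the spread does not count as manipulation. Trading with oneself is forbidden.

The main result, Theorem \ref{T.main}, is that in a market without outside news,
\begin{equation}\label{dichotomy}
\sup_{t\geq0}\E(P_t-P_0)^2=\infty
\quad\Longrightarrow\quad\mbox{the market is manipulable}.
\end{equation}
The assumptions are stationarity, ergodicity, a second moment, and the possibility of cancellation for an order waiting behind others. No Markov property, mixing rate or bound on the intensities is needed.

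When news is allowed, Theorem \ref{T.law} determines the form that price impact must take. In a market that is not manipulable, $P$ differs from a martingale $H$ by a stationary process, and there is a constant $\lambda$ such that the arrival of any order changes $H$ by
\begin{equation}\label{lawintro}
\lambda\times(\mbox{sign of the order})\times(\mbox{probability that it will be executed}).
\end{equation}
Moreover, $\lambda=0$ as soon as one order can affect the execution probability of another. Orders then have no permanent impact at all, and long-run volatility is due entirely to news.

Both results come from a diffusion limit for the market with the trader in it. Consider a market that is symmetric between buyers and sellers, has no news, and in which $H$ exists and has variance rate $\sigma^2>0$. For {\em any} continuous piecewise linear functions $x$ and $y$ starting at zero, there are strategies using $O(\sqrt n)$ orders in time $n$ under which
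\begin{equation}\label{limitintro}
\Big(\frac{q_{nt}}{\sqrt n},\frac{P_{nt}-P_0}{\sqrt n}\Big)_{0\leq t\leq1}
\Longrightarrow(x,\,y+\sigma B),
\end{equation}
where $B$ is a standard Brownian motion (Theorem \ref{T.free}). Linear permanent impact would require $y=\lambda x$. Instead there is no relation between the two. The trader can earn a profit of order $n$ while the law of the public history stays as close as he likes, in total variation, to its law without him. In Poisson models he can earn a profit of order $T^2$ on an exact round trip, with probability tending to one (Theorem \ref{T.Poisson}).

The mechanism is easiest to see when the rates depend only on the book. The trader joins the queue at the ask and buys the share at the front of that queue. The book is as it was, so the price is unaffected. His expected position has nevertheless risen by $1-p$, where $p$ is the execution probability of his new order. He can therefore trade without impact and move the price by other means. When the rates depend on the history, this pair of orders leaves a trace, and we use a different observation. A message that moves other orders within a queue changes the expected position of their owners, whereas its effect on the price cannot depend on who the owners are.

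The notion of price manipulation is due to Huberman \& Stanzl \cite{HS}, who showed that time-independent permanent impact must be linear in traded volume. Their idea of closing a loop between two ways of trading is used in Corollary \ref{C.loop}. The theory was developed in \cite{Gatheral,AB,DBMB,Lee} for a trader who chooses his executed volume, and in that setting there are many models with price impact and no manipulation. Closer to this paper, Kl\"ock, Schied \& Sun \cite{KSS} find restrictions on the impact of dark-pool orders, and \cite{CJW,TDLD} study spoofing when the price responds to book imbalance in a specified way. Limit orders have measurable impact \cite{EBK}, and this is modelled in \cite{ORS,HLS}. Hafsi, Lillo \& Szymanski \cite{HLS} leave open which conditions on their model exclude quasi-arbitrage by passive orders. Corollary \ref{C.passive} shows that, in any model of the kind considered here in which limit orders affect one another's execution probabilities, their permanent impact must vanish.

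The results concern books with orders of unit size, in which orders enter and leave one message at a time. They do not assert that real markets can be manipulated. Real participants know which orders are theirs and react to their own executions, and a model based only on the public history leaves this out.

\section{Section-by-section summary}

Section \ref{S.notation} describes the market and the trader. Section \ref{S.efficient} derives the martingale $H$ from the absence of manipulation. Section \ref{S.limit} establishes the diffusion limit with a trader. We assume nothing about how the market would respond to sustained strategic trading, so the trader there acts rarely enough that limit theorems for the undisturbed market remain valid. Section \ref{S.impossible} proves (\ref{dichotomy})--(\ref{limitintro}), and Section \ref{S.Poisson} treats Poisson books. Appendix \ref{A.example} shows that the assumption on cancellations cannot be dropped.

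\section{Notation and Assumptions}\label{S.notation}

\subsection{The market}

A {\em public history} is a sequence of messages at distinct times in $\R$, finitely many in each bounded interval, together with the resulting book and price. There are four kinds of message.
\begin{itemize}
\item A {\em limit order} adds one share to the book at a stated price.
\item A {\em market order} executes one resting order on the opposite side, at the price of that order. It can be sent only when there is such an order.
\item A {\em cancellation} removes a specified resting order.
\item A {\em news item} leaves the book unchanged.
\end{itemize}
Every resting order arrived as a limit order at some finite time. On each side, the order that the next market order would execute is {\em at the front}. The priority rule is arbitrary, except that the front changes only when a message arrives.

Messages are coded, relative to the current book and price, by the elements $e$ of a countable set. We put $T_0=0$ and write $(T_k,e_k)$, $k\geq1$, for the messages after time zero. The completed $\sigma$-algebra of the history up to time $t$ is $\sF_t$. For $t\geq0$ it is generated by $\sF_0$ and the messages in $(0,t]$. A random variable is {\em public} if it is $\sF_\infty$-measurable. Under the law $\P$ of the market, message $e$ has a predictable intensity $r_t(e)$. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$.

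The price $P$ is any adapted c\`adl\`ag process, for example the mid-price, normalized so that $P_0=0$. Let $\theta_s$ shift the history by $s$ in time and by $P_s$ in price, so that $P_{s+t}=P_s+P_t\circ\theta_s$. The next two assumptions are in force throughout.

\begin{assumption}\label{A.stat}
The law $\P$ is invariant and ergodic under $(\theta_s)_{s\in\R}$.
\end{assumption}

\begin{assumption}\label{A.moment}
Let $\tau$ be the first time $t\geq1$ such that $(0,t]$ contains both a market buy and a market sell. Let $D$ be the supremum of the absolute values of $P_t$, $0\leq t\leq\tau$, and of the prices of the trades in $(0,\tau]$. Then $\tau<\infty$ almost surely and $\E D^2<\infty$.
\end{assumption}

For an order $i$, let $\ve_i$ be $1$ for a buy and $-1$ for a sell, and let $X_i$ be the indicator that it is eventually executed. Its {\em execution probability} $p^i_t$ is the c\`adl\`ag version of $\E[X_i|\sF_t]$. This is $1$ for a market order. We denote by $c^i_t$ the intensity of cancellation of order $i$. The last assumption is imposed only where stated.

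\begin{assumption}\label{A.cancel}
For some $k$, with positive probability, the book at time $T_k$ contains an order $i$ that is not at the front, has $p^i_{T_k}>0$, and satisfies
$$
\P\Big\{\int_{T_k}^{T_{k+1}}c^i_t\,dt>M\,\Big|\,\sF_{T_k}\Big\}>0
\quad\mbox{for every }M.
$$
\end{assumption}

The displayed condition holds, for example, if the total intensity stays bounded and $c^i$ stays bounded away from zero for as long as no message arrives.

The market is {\em order-driven} if there is no news. It is {\em symmetric} if $\P$ is invariant under exchanging buys with sells and reflecting prices.

By \cite[Theorem III.4.37]{JS}, every martingale $Y$ of this filtration has the form
\begin{equation}\label{rep}
Y_t=Y_0+\sum_{0<T_k\leq t}G_{T_k}(e_k)-\int_0^t\sum_eG_s(e)r_s(e)\,ds
\end{equation}
with $G$ predictable. By the compensation formula, the jumps of $Y$ determine $G$ up to a null set of $r_t(e)\,dt\,d\P$. In particular, a martingale without jumps is constant.

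\subsection{The trader}\label{S.trader}

The trader's messages enter the public history anonymously. Everyone else continues to send orders, and to cancel their own orders, with the intensities $r$ evaluated on the combined history. Since we wish to exhibit manipulation, it is enough to consider a small class of strategies. The trader chooses $u_t(e)\in\{0,1\}$. He sends the order $e$ at rate $u_t(e)r_t(e)$. If $e$ is the cancellation of one of his orders, he sends it at rate $(1+u_t(e))r_t(e)$. Thus, when $u=0$, he treats his resting orders as anyone else would.

To construct this, adjoin to $\P$ independent uniform variables $U_0,U_1,\dots$ on $[0,1]$. Let $\sG_t$ be generated by $\sF_t$, the private variable $U_0$, and the $U_k$ with $0<T_k\leq t$. An order arriving at $T_k$ belongs to the trader if $u_{T_k}(e_k)=1$ and $U_k\leq\frac12$. A message is {\em permitted} if it is a limit order, a market order that would not execute one of his orders, or the cancellation of one of his orders.

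\begin{definition}
A {\em strategy} with horizon $T$ is a $(\sG_t)$-predictable process $u$ with values in $\{0,1\}$ that vanishes unless $0<t\leq T$ and $e$ is permitted. We require that, for some constant $d$, it vanish outside at most $d$ of the intervals $(T_{k-1},T_k]$. The law of the market under $u$ is $\Q=Z_T\cdot\P$, where
\begin{equation}\label{Z}
Z_t=\prod_{0<T_k\leq t}\big(1+u_{T_k}(e_k)\big)
\exp\Big(-\int_0^t\sum_eu_s(e)r_s(e)\,ds\Big).
\end{equation}
\end{definition}

The process $Z$ is a positive martingale bounded by $2^d$. By Girsanov's theorem for point processes \cite[Theorem III.3.17]{JS}, the intensities under $\Q$ are $(1+u)r$ and the marks $U_k$ remain uniform. These are the dynamics described above. Because $\Q$ is equivalent to $\P$, the choice of a version of $r$ plays no role.

Let $\nu_T$ be the number of orders the trader has sent by time $T$, and set
$$
q_T=\sum\ve_i,\qquad W_T=\sum\ve_i(P_T-\pi_i),
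$$
where the sums are over his orders executed by time $T$ and $\pi_i$ is the price of execution. Note that $\nu_T$ is bounded and $W_T$ is square integrable.

\begin{definition}
The market is {\em manipulable} if for every $C>0$ there is a strategy, with some horizon $T$, for which (\ref{manip}) has positive $\Q$-expectation.
\end{definition}

One kind of strategy will be used repeatedly. Let $\Gamma\in\sF_{T_k}$. Since $\sF_{T_k}$ is generated by $\sF_{T_{k-1}}$ and $(T_k,e_k)$, there is a predictable set $A$ of pairs $(t,e)$ with $T_{k-1}<t\leq T_k$ such that $\Gamma=\{(T_k,e_k)\in A\}$. If $T_k\leq T$ and $e_k$ is permitted on $\Gamma$, we may delete from $A$ all pairs that violate these conditions. We say that $u=\ind_A$ {\em aims at} $\Gamma$. Its density process $\zeta$ has finite variation and equals $1$ up to time $T_{k-1}$. It can jump only at $T_k$, and
\begin{equation}\label{aim}
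\Delta\zeta_{T_k}=e^{-\Lambda}\ind_\Gamma,\qquad
\zeta_\infty\ind_\Gamma=2e^{-\Lambda}\ind_\Gamma,
\end{equation}
where $\Lambda=\int\sum_e\ind_A(t,e)r_t(e)\,dt$ is finite and $\sF_{T_k}$-measurable.

\section{Efficient price}\label{S.efficient}

\begin{definition}
An {\em efficient price} is a c\`adl\`ag $\P$-martingale $H$ such that, for some $g\in L^2(\sF_0)$ and each $t\geq0$, $H_t=P_t+g\circ\theta_t$ almost surely. We put $\sigma^2=\E(H_1-H_0)^2$.
\end{definition}

The difference of two efficient prices is a martingale with constant $L^2$ norm, so the increments of $H$ are unique. Following Hasbrouck \cite{Hasbrouck}, we regard the jump of $H$ at a message as the permanent impact of that message.

\begin{lemma}\label{L.forecast}
If the market is not manipulable, then the forecasts $m_t:=\E[P_t|\sF_0]$, $t\geq0$, are bounded in $L^2$.
\end{lemma}

\begin{proof}
Choose $C$ so that (\ref{manip}) never has positive expectation, and fix $t$ and $k$. Let $\Gamma$ be the event that $T_k\leq t$, that $e_k$ is a market buy, and that its price $\pi$ satisfies $\E[P_t|\sF_{T_k}]>\pi+2C$. A trader who aims at $\Gamma$ buys one share on $\Gamma\cap\{U_k\leq\frac12\}$ and otherwise does nothing. By (\ref{aim}), the expectation of (\ref{manip}) with horizon $t$ is
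$$
\E\big[e^{-\Lambda}\ind_\Gamma(P_t-\pi-2C)\big].
$$
This would be positive if $\P(\Gamma)>0$. Hence $\E[P_t|\sF_{T_k}]\leq\pi+2C$ at every market buy in $(0,t]$. Conditioning on the history at the earlier of $t$ and the first market buy, we obtain $m_t\leq\E[D|\sF_0]+2C$. Market sells give $m_t\geq-\E[D|\sF_0]-2C$ in the same way.
\end{proof}

\begin{theorem}\label{T.efficient}
A market that is not manipulable has an efficient price.
\end{theorem}

\begin{proof}
We use a martingale approximation of the type introduced by Gordin \cite{Gordin}. By Lemma \ref{L.forecast}, the averages $\frac1N\int_0^Nm_t\,dt$ converge weakly in $L^2(\sF_0)$ along a subsequence. Call the limit $g$. Stationarity gives
$$
m_{s+t}=\E[P_s+m_t\circ\theta_s\,|\,\sF_0].
$$
Average over $t\in[0,N]$. The average of the left-hand side differs from that of $m_t$ by $O(1/N)$ in $L^2$, and the contraction $f\mapsto\E[f\circ\theta_s|\sF_0]$ is weakly continuous. Therefore $g=\E[P_s+g\circ\theta_s|\sF_0]$ for all $s\geq0$. Shifting this identity shows that $P_t+g\circ\theta_t$ is a martingale, and we take a c\`adl\`ag version.
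\end{proof}

\section{Diffusion limit with a trader}\label{S.limit}

Throughout this section we assume that there is an efficient price $H$.

\subsection{Tactics}

We build long strategies out of short ones, which we call {\em tactics}. The {\em effect} of a tactic with horizon $\ell$ is the vector
\begin{equation}\label{effect}
(\alpha,\beta):=\Big(\E^\Q\sum_i\ve_iX_i,\ \E^\Q[H_\ell-H_0]\Big),
\end{equation}
where the sum is over the trader's orders. Thus $\alpha$ is the mean of his eventual position and $\beta$ is his mean permanent impact. Lengthening the horizon does not change the effect. The private variable $U_0$ can be used to mix tactics, so the nonnegative multiples of effects form a convex cone $\sC\subset\R^2$.

\begin{lemma}\label{L.cone}
The cone $\sC$ contains vectors of the form $(1,b_+)$ and $(-1,b_-)$. Either $\sC$ is a line $\{\beta=\lambda\alpha\}$, or it contains a vector $(0,w)$ with $w\neq0$. In the latter case, $\sC=\R^2$ if the market is symmetric.
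\end{lemma}

\begin{proof}
For suitable $k$ and $\ell$, the event that $T_k\leq\ell$ and $e_k$ is a market buy has positive probability. Aiming at it gives $\alpha>0$. Market sells give $\alpha<0$. If $b_++b_-\neq0$, take $w=b_++b_-$. Otherwise $\sC$ contains the line $\{\beta=b_+\alpha\}$. If it also contains a point $(\alpha,\beta)$ off this line, take $w=\beta-b_+\alpha$. In a symmetric market the mirror image of a tactic has the opposite effect, so $\sC$ is a linear subspace.
\end{proof}

\subsection{Diffusion scaling}

Fix a continuous piecewise linear path $(x,y):[0,1]\to\R^2$ that starts at the origin and has its velocities in $\sC$. Each of its finitely many velocities is a multiple of the effect of a tactic. We give these tactics a common constant $d$ and a common horizon $\ell$ for which the single map $\theta_\ell$ is ergodic. This excludes only countably many $\ell$, because the flow has only countably many eigenvalues.

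For $k\geq0$, {\em slot} $k$ is the interval $(k\ell,(k+1)\ell]$. Given a large $n$ and $k<K_n:=\lfloor n/\ell\rfloor$, write the right derivative of $(x,y)$ at $k\ell/n$ as $\kappa_k(\alpha_k,\beta_k)$, where $(\alpha_k,\beta_k)$ is the effect of the corresponding tactic. Using $U_0$, the trader draws independent indicators $I_k$ with means
$$
\eta_k:=\kappa_k\ell/\sqrt n .
$$
We put $I_k=0$ for all other $k$, and we call slot $k$ {\em active} if $I_k=1$.

In an inactive slot $u=0$. In an active slot the trader runs the tactic, shifted by $k\ell$ and with fresh private randomness. He makes one change to it: he suppresses any market order that would execute one of his orders from an earlier slot. This defines a strategy with horizon $n$. We write $\Q^n$ and $\E^n$ for its law and expectation, and we set
$$
\qhat(t):=\frac{q_{nt}}{\sqrt n},\qquad\Phat(t):=\frac{P_{nt}}{\sqrt n},\qquad0\leq t\leq1.
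$$

Let $\sH_k$ be generated by $\sF_{k\ell}$ and by the marks, indicators and private variables of the slots before $k$. Under $\P$, the public history has the same conditional law given $\sH_k$ as given $\sF_{k\ell}$. Under both $\P$ and $\Q^n$, the indicators $I_j$, $j\geq k$, are independent of each other and of $\sH_k$ and have means $\eta_j$. In the rest of this section, $C$ denotes constants independent of $n$ and $k$.

\subsection{Controlling the density}

\begin{lemma}\label{L.density}
The density $L^n$ of $\Q^n$ with respect to $\P$ on $\sF_\infty$ satisfies
\begin{equation}\label{chi}
\E(L^n)^2\leq\exp\Big(4^d\sum_k\eta_k^2\Big).
\end{equation}
For every public $Y$,
\begin{equation}\label{transfer}
\big(\E^n|Y|^{3/2}\big)^{2/3}\leq C\|Y\|_2,\qquad
\E^n\big[I_k|Y|\big]\leq C\eta_k\|Y\|_2 .
\end{equation}
In particular, public variables that tend to zero in $\P$-probability do so in $\Q^n$-probability.
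\end{lemma}

\begin{proof}
The factor of (\ref{Z}) belonging to slot $k$ differs from $1$ by at most $2^dI_k$. Hence, for every integrable $\sF_{(k+1)\ell}$-measurable $\varphi$,
\begin{equation}\label{onestep}
\big|\E^n[\varphi|\sH_k]-\E[\varphi|\sF_{k\ell}]\big|
\leq2^d\eta_k\,\E\big[|\varphi|\,\big|\,\sF_{k\ell}\big].
\end{equation}
The same bound follows for $\E^n[\varphi|\sF_{k\ell}]$. Let $R_k$ be the density of $\Q^n$ on $\sF_{(k+1)\ell}$ divided by its density on $\sF_{k\ell}$. Taking indicators for $\varphi$, we find $|R_k-1|\leq2^d\eta_k$. Since $\E[R_k|\sF_{k\ell}]=1$,
$$
\E[R_k^2|\sF_{k\ell}]\leq1+4^d\eta_k^2,\qquad
\E[R_k^4|\sF_{k\ell}]\leq1+C\eta_k^2.
$$
Now $L^n=\prod_{k<K_n}R_k$, and $\sum_k\eta_k^2$ is bounded in $n$. This gives (\ref{chi}) and $\E(L^n)^4\leq C$. The first part of (\ref{transfer}) follows by H\"older's inequality. Conditioning on $I_k=1$ amounts to replacing the single number $\eta_k$ by $1$, which leaves the sum of squares bounded. This gives the second part.
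\end{proof}

\subsection{Drift of the position and the price}

Let $\xi_k=H_{(k+1)\ell}-H_{k\ell}$. For $m\geq1$, let $V^m_k$ be the sum of the signs of those orders of the trader that are sent in slot $k$ and executed by time $(k+m)\ell$. Then $V^m_k$ is $\sH_{k+m}$-measurable and $|V^m_k|\leq dI_k$.

\begin{lemma}\label{L.drift}
There are deterministic continuous functions $x^m$, converging uniformly to $x$ as $m\to\infty$, such that for each $m$,
$$
\frac1{\sqrt n}\sum_{k<\lfloor nt/\ell\rfloor}\E^n\big[(V^m_k,\xi_k)\,\big|\,\sH_k\big]
\longrightarrow\big(x^m(t),y(t)\big)
$$
uniformly on $[0,1]$, in $\Q^n$-probability.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be the conditional mean of $(V^m_k,\xi_k)$, given $\sF_{k\ell}$, for a trader who runs the tactic in slot $k$ and in no other slot. On each linear piece of the path, $\gamma_k$ is the shift by $k\ell$ of a fixed square-integrable vector. Its expectation is $(\alpha^m_k,\beta_k)$, where $\alpha^m_k\to\alpha_k$ as $m\to\infty$ by bounded convergence. Define $x^m$ by replacing the slopes $\kappa_k\alpha_k$ of $x$ by $\kappa_k\alpha^m_k$. By the ergodic theorem and Lemma \ref{L.density}, the asserted convergence holds with $\eta_k\gamma_k$ in place of the conditional expectations.

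Given $\sH_k$ and $I_k=0$, the vector $(V^m_k,\xi_k)$ has mean zero under $\Q^n$. It therefore suffices to show that
\begin{equation}\label{isolation}
\max_k\E^n\Big|\E^n\big[(V^m_k,\xi_k)\,\big|\,\sH_k,I_k=1\big]-\gamma_k\Big|\longrightarrow0,
\end{equation}
where the maximum is over the slots with $\eta_k>0$.

Fix $M\geq m$. Let $\Gamma'$ be the event that some slot $j$ with $0<|j-k|\leq M$ is active. Let $\Gamma''$ be the public event that an order that arrived by time $(k-M)\ell$ is at the front at some time in $[k\ell,(k+1)\ell]$. Off $\Gamma'\cup\Gamma''$, nothing is suppressed in slot $k$ and the next $m$ slots are inactive. There, both $V^m_k$ and the factor of (\ref{Z}) belonging to slots $k,\dots,k+m-1$ agree with those of the trader who acts only in slot $k$. These factors are always bounded by $2^{dm}$. The difference in (\ref{isolation}) is thus at most a constant, depending on $m$, times
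$$
\P(\Gamma'|\sH_k)\,\E\big[1+|\xi_k|\,\big|\,\sF_{k\ell}\big]
+\E\big[(1+|\xi_k|)\ind_{\Gamma''}\,\big|\,\sF_{k\ell}\big].
$$
We have $\E^n[\P(\Gamma'|\sH_k)^3]\leq\Q^n(\Gamma')\leq CM/\sqrt n$. By H\"older's inequality and (\ref{transfer}), the $\Q^n$-expectation of the last display is at most
$$
C(M/\sqrt n)^{1/3}+C\big\|(1+|\xi_k|)\ind_{\Gamma''}\big\|_2 .
$$
By stationarity the second term depends only on $M$. It tends to zero as $M\to\infty$, because only finitely many orders are at the front during a slot and each arrived at a finite time. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Convergence of $\Phat$}

Let $D_\ell$ be the supremum of the absolute values of $P_t$, $0\leq t\leq\ell$, and of the trade prices in $(0,\ell]$. It is bounded by a finite sum of shifts of $D$. Set
$$
D^*_n:=\max_{0\leq k\leq K_n}(|g|+D_\ell)\circ\theta_{k\ell}.
$$
This is the maximum of $O(n)$ identically distributed square-integrable variables. Together with Doob's inequality for $H$, that gives
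\begin{equation}\label{max}
\|D^*_n\|_2=o(\sqrt n),\qquad\Big\|\sup_{0\leq t\leq n}|P_t|\Big\|_2=O(\sqrt n).
\end{equation}

\begin{lemma}\label{L.price}
Under $\Q^n$, $\Phat\Longrightarrow y+\sigma B$ in the $J_1$ topology, where $B$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
Put $\mu_k=\E^n[\xi_k|\sH_k]$ and $s_k=\E[\xi_k^2|\sF_{k\ell}]$. By (\ref{onestep}),
$$
\mu_k^2\leq Cs_k/n,\qquad\E^n[\xi_k^2|\sH_k]=\big(1+O(n^{-1/2})\big)s_k .
$$
Since $\E s_k=\sigma^2\ell$, the ergodic theorem and Lemma \ref{L.density} show that $\sum_k\mu_k^2$ is bounded in $\Q^n$-probability and that
$$
\frac1n\sum_{k<\lfloor nt/\ell\rfloor}\E^n\big[(\xi_k-\mu_k)^2\,\big|\,\sH_k\big]\longrightarrow\sigma^2t
$$
in $\Q^n$-probability. For $\delta>0$, (\ref{onestep}) also gives
$$
\frac1n\sum_{k<K_n}\E^n\big[\xi_k^2\ind_{\{|\xi_k|>\delta\sqrt n\}}\,\big|\,\sH_k\big]
\leq\frac Cn\sum_{k<K_n}\E\big[\xi_k^2\ind_{\{|\xi_k|>\delta\sqrt n\}}\,\big|\,\sF_{k\ell}\big].
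$$
The right-hand side tends to zero in $L^1(\P)$, hence in $\Q^n$-probability. In view of the bound on $\sum_k\mu_k^2$, the martingale differences $(\xi_k-\mu_k)/\sqrt n$ satisfy the conditional Lindeberg condition. By the martingale central limit theorem \cite[Theorem VIII.3.33]{JS}, their partial sums converge weakly to $\sigma B$. The partial sums of $\mu_k/\sqrt n$ converge to $y$ by Lemma \ref{L.drift}. Finally, $\Phat$ differs from the partial sums of $\xi_k/\sqrt n$ by at most $2D^*_n/\sqrt n$.
\end{proof}

\subsection{Convergence of $\qhat$}

\begin{lemma}\label{L.position}
We have $\qhat\to x$ uniformly on $[0,1]$, in $\Q^n$-probability.
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be the public event that some order arriving in $(0,\ell]$ is executed after time $m\ell$. Then $\P(\Gamma_m)\to0$, and for $t\leq n$,
$$
\Big|q_t-\sum_{k<\lfloor t/\ell\rfloor}V^m_k\Big|
\leq2d(m+1)+d\sum_kI_k\,\ind_{\Gamma_m}\circ\theta_{k\ell}.
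$$
By (\ref{transfer}), the last sum has $\Q^n$-expectation at most $C\sqrt n\,\P(\Gamma_m)^{1/2}$, with $C$ independent of $m$.

As $k$ runs through a residue class modulo $m$, the variables $V^m_k-\E^n[V^m_k|\sH_k]$ are martingale differences with second moments at most $d^2\eta_k$. By Doob's inequality, for fixed $m$ their partial sums are uniformly $O(n^{1/4})$ in probability. Apply Lemma \ref{L.drift} and then let $m\to\infty$.
\end{proof}

\subsection{Assembling the pieces}

\begin{theorem}\label{T.limit}
Let $(x,y)$ be a continuous piecewise linear path that starts at the origin and has its velocities in $\sC$. Under $\Q^n$,
\begin{equation}\label{joint}
\Big(\qhat,\Phat,\frac{W_n}n\Big)\Longrightarrow
\Big(x,\ y+\sigma B,\ \int_0^1x\,dy+\sigma\int_0^1x\,dB\Big).
\end{equation}
Moreover,
\begin{equation}\label{means}
\frac1n\E^nW_n\to\int_0^1x\,dy,\qquad
\frac1n\E^nq_n^2\to x(1)^2,\qquad
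\E^n\nu_n=O(\sqrt n).
\end{equation}
\end{theorem}

\begin{proof}
Since $\nu_n\leq d\sum_kI_k$, all moments of $\nu_n/\sqrt n$ are bounded in $n$. This variable dominates the total variation of $\qhat$. The last two assertions of (\ref{means}) follow from this and Lemma \ref{L.position}.

A trade at time $t\leq n$ takes place within $2D^*_n$ of $P_t$. Hence
$$
\Big|\frac{W_n}n-\int_0^1\big(\Phat(1)-\Phat(t)\big)\,d\qhat(t)\Big|\leq\frac{2\nu_nD^*_n}n,
$$
and the right-hand side tends to zero in probability. Lemmas \ref{L.price} and \ref{L.position} give joint convergence of $(\qhat,\Phat)$. Replacing the integral by a Riemann sum of mesh $\delta$ causes an error of at most $\nu_n/\sqrt n$ times the modulus of continuity of $\Phat$ at $\delta$. Because the limit $z=y+\sigma B$ of $\Phat$ is continuous, the integral converges, jointly with $(\qhat,\Phat)$, to $\int_0^1(z(1)-z(t))\,dx(t)=\int_0^1x\,dz$. This proves (\ref{joint}).

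Finally, $|W_n|\leq2\nu_n(\sup_{t\leq n}|P_t|+D^*_n)$. By (\ref{max}), (\ref{transfer}) and H\"older's inequality, $W_n/n$ is bounded in $L^{5/4}(\Q^n)$, so its expectations converge.
\end{proof}

\begin{corollary}\label{C.loop}
If $\sC$ is not a line, then the market is manipulable. More precisely, there are strategies with $\E^n\nu_n=O(\sqrt n)$, $\E^nq_n^2=o(n)$ and $\lim\E^nW_n/n>0$. They can be chosen to have either of the following further properties.
\begin{itemize}
\item[\rm(a)] The limit of $W_n/n$ is normal, with variance at most $\sigma^2$ and with mean as large as desired.
\item[\rm(b)] For all large $n$, the law of the public history under $\Q^n$ is as close as desired to $\P$ in total variation.
\end{itemize}
\end{corollary}

\begin{proof}
Take $b_\pm$ and $w$ from Lemma \ref{L.cone}. If $w>0$, let the path consist of the three successive displacements $(1,b_+)$, $M(0,w)$ and $(-1,b_-)$. If $w<0$, use them in the reverse order. In both cases $x(1)=0$, $|x|\leq1$, and
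\begin{equation}\label{area}
\int_0^1x\,dy\geq M|w|-\tfrac12|b_++b_-|.
\end{equation}
For large $M$, Theorem \ref{T.limit} gives (a), and (\ref{means}) shows that for any $C$ the expectation of (\ref{manip}) is eventually positive. Replacing $(x,y)$ by $\delta(x,y)$ multiplies both $\int x\,dy$ and $\sum_k\eta_k^2$ by $\delta^2$. Since $\E|L^n-1|\leq(\E(L^n)^2-1)^{1/2}$, (b) follows from (\ref{chi}).
\end{proof}

\begin{remark}
Property (a) is a form of what Huberman \& Stanzl \cite{HS} call quasi-arbitrage. That a perturbation of order $n^{-1/2}$ becomes a drift in the diffusion limit is familiar from Lebowitz \& Rost \cite{LR}. Here the perturbation consists of rare interventions of order one. The relative entropy on the trader's own filtration is typically of order $\sqrt n$, and the bounds of Lemma \ref{L.density} hold only on the public one.
\end{remark}

\section{When manipulation is impossible}\label{S.impossible}

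\subsection{Introduction}

Corollary \ref{C.loop} shows that, to avoid manipulation, all tactics must have proportional effects. We now turn this into a statement about individual messages.

\begin{theorem}\label{T.law}
A market that is not manipulable has an efficient price $H$, and there is a constant $\lambda$ such that the following hold almost surely at all times $t>0$.
\begin{itemize}
\item[\rm(i)] If the limit or market order $i$ arrives at time $t$, then $\Delta H_t=\lambda\ve_ip^i_t$.
\item[\rm(ii)] If order $i$ is cancelled at time $t$, then $\Delta H_t=-\lambda\ve_ip^i_{t-}$.
\item[\rm(iii)] If a message other than news arrives at time $t$, and order $i$ rests in the book both before and after it, then $\lambda\,\Delta p^i_t=0$.
\end{itemize}
In particular, if a jump $\Delta p^i_t$ as in {\rm(iii)} is nonzero with positive probability, then $H$ jumps only at news.
\end{theorem}

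In an order-driven market, Assumption \ref{A.cancel} makes (i)--(iii) incompatible with any movement of $H$. This yields the following two theorems.

\begin{theorem}\label{T.main}
Suppose the market is order-driven and satisfies Assumption \ref{A.cancel}. If $\sup_{t\geq0}\E P_t^2=\infty$, then it is manipulable. In particular, it is manipulable if $P_t/\sqrt t$ has a nonzero limit in distribution.
\end{theorem}

\begin{theorem}\label{T.free}
Suppose the market is order-driven, satisfies Assumption \ref{A.cancel}, and has an efficient price with $\sigma>0$. Then the conclusions of Corollary \ref{C.loop} hold. If the market is also symmetric, then (\ref{joint}) and (\ref{means}) can be achieved for every continuous piecewise linear path $(x,y)$ starting at the origin.
\end{theorem}

\subsection{Proof of Theorem \ref{T.law}}

\begin{lemma}\label{L.law}
Suppose $H$ is an efficient price and every tactic has $\beta=\lambda\alpha$. Then {\rm(i)--(iii)} hold.
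\end{lemma}

\begin{proof}
We label orders arriving after time zero by their message numbers. Put $V_i=\ve_iX_i$ if message $i$ is an order, and $V_i=0$ otherwise. Let $v^i$ be the c\`adl\`ag martingale $\E[V_i|\sF_t]$.

Fix $k\geq1$ and $S\subset\{1,\dots,k-1\}$. Let $\Gamma_{S,k}$ be the event that every message in $S$ is a limit order and that message $k$ is permitted to a trader who owns exactly these orders. We claim that
\begin{equation}\label{J}
J:=\Delta H_{T_k}-\lambda\Big(v^k_{T_k}+\sum_{i\in S}\Delta v^i_{T_k}\Big)=0
\quad\mbox{almost surely on }\Gamma_{S,k}.
\end{equation}

Fix $\ell$ and let $\Gamma=\Gamma_{S,k}\cap\{T_k\leq\ell,\,J>0\}$. We compare two tactics with horizon $\ell$. In the first, $u=1$ for all limit orders on the intervals $(T_{i-1},T_i\wedge\ell]$, $i\in S$, and $u=0$ otherwise. Let $Z^0$ be its density and let $O$ be the event that the trader sends all the messages in $S$. Both are $\sG_{T_{k-1}}$-measurable. The second tactic does the same and then, on $O$, aims at $\Gamma$.

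Let $Y_t=H_{t\wedge\ell}-H_0-\lambda\sum_{i\in S}v^i_t$, a square-integrable martingale. By (\ref{effect}), the difference between the values of $\beta-\lambda\alpha$ for the two tactics is
\begin{equation}\label{diff}
\E\Big[Z^0\ind_O\Big((\zeta_\infty-1)Y_\infty
-\lambda\zeta_\infty V_k\ind_\Gamma\ind_{\{U_k\leq1/2\}}\Big)\Big].
\end{equation}
The martingale $\zeta-1$ is bounded, has finite variation, and vanishes up to $T_{k-1}$. We may therefore replace $(\zeta_\infty-1)Y_\infty$ by the covariation $[\zeta,Y]_\infty$, which by (\ref{aim}) is $e^{-\Lambda}\ind_\Gamma\Delta Y_{T_k}$. In the second term we use (\ref{aim}), average over $U_k$, and replace $V_k$ by $v^k_{T_k}$. Then (\ref{diff}) becomes
$$
\E\big[Z^0\ind_O\ind_\Gamma e^{-\Lambda}J\big].
$$
By hypothesis this is zero. But $Z^0>0$, and $\P(O|\sF_\infty)=2^{-|S|}$ on $\Gamma$. Hence $\P(\Gamma)=0$. The same argument applies to $\{J<0\}$. Letting $\ell\to\infty$, we obtain (\ref{J}).

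With $S=\emptyset$, (\ref{J}) is (i). With $S=\{i\}$ and message $k$ the cancellation of $i$, it is (ii). If message $k$ is an order that does not execute $i$, subtracting the cases $S=\{i\}$ and $S=\emptyset$ gives (iii). If it is the cancellation of $j\neq i$, subtract the cases $S=\{i,j\}$ and $S=\{j\}$.

This proves the lemma when the orders $i$ and $j$ arrive after time zero. By stationarity the same statements hold when they arrive after time $-s$, and we let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.law}]
Theorem \ref{T.efficient} provides $H$. By Corollary \ref{C.loop} and Lemma \ref{L.cone}, $\sC$ is a line $\{\beta=\lambda\alpha\}$. Apply Lemma \ref{L.law}.
\end{proof}

\subsection{Proofs of Theorems \ref{T.main} and \ref{T.free}}

\begin{lemma}\label{L.zero}
Suppose the market is order-driven, Assumption \ref{A.cancel} holds, and $H$ satisfies {\rm(i)--(iii)}. Then $H_t=H_0$ for all $t\geq0$.
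\end{lemma}

\begin{proof}
Suppose $\lambda\neq0$. Take $k$ and $i$ as in Assumption \ref{A.cancel}, and work on the $\sF_{T_k}$-measurable event described there. Since order $i$ is not at the front, message $k+1$ cannot execute it. By (iii), that message leaves $p^i$ unchanged unless it cancels order $i$, in which case $p^i$ falls to zero. In the representation (\ref{rep}) of $p^i$ on $(T_k,T_{k+1}]$, the integrand is therefore $-p^i_{t-}$ for this cancellation and zero for all other messages. Thus $dp^i_t=c^i_tp^i_t\,dt$ before $T_{k+1}$. Because $p^i\leq1$,
$$
\int_{T_k}^{T_{k+1}}c^i_t\,dt\leq-\log p^i_{T_k}.
$$
The right-hand side is finite and $\sF_{T_k}$-measurable, contrary to Assumption \ref{A.cancel}. Hence $\lambda=0$. By (i) and (ii), $H$ has no jumps, and so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
If the market is not manipulable, Theorem \ref{T.law} and Lemma \ref{L.zero} give $P_t=g-g\circ\theta_t$. Hence $\E P_t^2\leq4\E g^2$ for all $t$.
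\end{proof}

\begin{proof}[Proof of Theorem \ref{T.free}]
If $\sC$ were a line, Lemmas \ref{L.law} and \ref{L.zero} would give $\sigma=0$. Now apply Corollary \ref{C.loop}, Lemma \ref{L.cone} and Theorem \ref{T.limit}.
\end{proof}

\subsection{Manipulation without market orders}

In the following corollary news is again allowed.

\begin{corollary}\label{C.passive}
Suppose there is an efficient price $H$. Suppose that, with positive probability, the execution probability of a resting order jumps when another limit order arrives or is cancelled. Then either $H$ almost surely never jumps at the arrival or cancellation of a limit order, or the conclusions of Corollary \ref{C.loop} hold with strategies that send no market orders.
\end{corollary}

\begin{proof}
Replace $\sC$ by the cone generated by tactics without market orders. Trades of both signs occur, so by stationarity there are limit orders of both signs that arrive after time zero and are executed with positive probability. Aiming at such arrivals gives effects with $\alpha>0$ and with $\alpha<0$. Section \ref{S.limit} then applies unchanged. If the new cone is not a line, we have the second alternative. If it is a line, the proof of Lemma \ref{L.law} gives (i)--(iii) for limit orders and cancellations. Then $\lambda=0$ by (iii), and (i) and (ii) give the first alternative.
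\end{proof}

\section{Poisson books}\label{S.Poisson}

\subsection{The model}

\begin{definition}
A {\em Poisson book} has integer prices, price-time priority and no news. For some $K\geq2$, limit buys arrive $1,\dots,K$ ticks below the ask and limit sells arrive $1,\dots,K$ ticks above the bid. Market orders arrive when the opposite side is nonempty, and any resting order may be cancelled. The rate of each of these messages is a translation-invariant function of the book with values in a fixed interval $[c_1,c_2]\subset(0,\infty)$.

If one side is empty, its quote is placed one tick from that of the other side. When the last order leaves the book, the quotes stay where they are. The price $P$ is the mid-price.
\end{definition}

\begin{lemma}\label{L.Poisson}
A Poisson book has a stationary version satisfying Assumptions \ref{A.stat}--\ref{A.cancel}. Let $w_0$ be the mean price change between successive entrances to the empty book. If $w_0=0$, as is the case for a symmetric book, then there is an efficient price with $\sigma>0$.
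\end{lemma}

\begin{proof}
The number of resting orders is dominated by an $M/M/\infty$ queue with arrival rate $2Kc_2$ and service rate $c_1$. Viewed up to translation, the book therefore regenerates whenever it empties, and the duration and number of messages of a cycle have all moments. This gives a stationary ergodic version.

After $N$ limit orders have entered an empty book, all quotes and order prices lie within $(K+1)N+1$ ticks of the initial quotes. Each cycle contains both a market buy and a market sell with a fixed positive probability. Hence $D$ has all moments. Assumption \ref{A.cancel} holds for the second of two orders queued at the ask.

Suppose $w_0=0$, and let $g$ be the conditional mean, given the current book, of the price change up to the first time the book is empty. By the same bounds $g\in L^2$, and the strong Markov property shows that $H_t=P_t+g\circ\theta_t$ is a martingale. Consider the book with one buy order at $0$ and one sell order at $2$, which can be reached from an empty book. A buy order at $1$, a sell order at $3$ and two cancellations translate it by one tick, and so raise $H$ by one. Thus $\sigma>0$.
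\end{proof}

\subsection{Quadratic profit}

\begin{theorem}\label{T.Poisson}
Start a Poisson book empty. For every $\delta>0$ there are $c>0$ and strategies with horizons $T\to\infty$ such that $\nu_T\leq\delta T$ and
$$
\Q\big\{q_T=0,\ \mbox{the trader has no resting order at }T,\ W_T\geq cT^2\big\}\longrightarrow1.
$$
\end{theorem}

\begin{proof}
In a {\em round}, the trader starts from an empty book, runs a tactic, and then waits until the book is empty. By the proof of Lemma \ref{L.Poisson} and the boundedness of the density, the duration of a round and the range of prices during it have all moments. Aiming at a market buy gives a {\em buying round}, in which the position changes by $0$ or $1$, with mean $a_+>0$. Likewise there is a {\em selling round}, in which it changes by $0$ or $-1$, with mean $-a_-<0$.

We also need a {\em pushing round}, with mean position change zero and mean price change $w\neq0$. If $w_0\neq0$, a cycle without trading serves. Suppose $w_0=0$. By the definition of $g$, the mean changes of position and price over a round are the effect (\ref{effect}) of its tactic, computed from the empty book. The dichotomy in Lemma \ref{L.cone} and the proof of Lemma \ref{L.zero} do not use stationarity. Lemma \ref{L.law} uses it only for orders present at time zero, of which there are now none. Since $H$ is not constant, the effects do not lie on a line, and some tactic has effect $(0,w)$ with $w\neq0$.

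Assume $w>0$; otherwise exchange buying and selling. The trader performs $\lfloor n/a_+\rfloor$ buying rounds and then $Mn$ pushing rounds. He then performs selling rounds until his position is zero, but at most $2n/a_-$ of them. Rounds of each type are independent and identically distributed. By the law of large numbers, with probability tending to one he finishes with position zero by time $C_1n$, for a constant $C_1$.

As functions of the number of rounds, position and price, divided by $n$, converge uniformly to a parametrization of the path in the proof of Corollary \ref{C.loop}. There are $O(n)$ trades, and the largest range of prices within a round is $o(n)$ in probability. Hence the final gain divided by $n^2$ converges in probability to $\int x\,dy$. By (\ref{area}), this is positive for a large fixed $M$. Take $n=\lfloor\delta'T\rfloor$ with $\delta'$ small enough that $C_1n\leq T$ and $\nu_T\leq\delta T$, and set $u=0$ after time $T$.
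\end{proof}

\begin{remark}
The $n$-th model of \cite{ALSY} has $K=2$, but it exempts orders within one tick of the best quote on their own side from cancellation. Giving these orders the cancellation rate $n^{-3}$, and adopting the above convention for an empty side, makes it a Poisson book. For an initial book of $O(n)$ orders, the expected number of additional cancellations by time $nt$ is $O(1/n)$, so the diffusion limit of \cite{ALSY} is unchanged. Each of the modified models satisfies Theorem \ref{T.Poisson}. We do not treat the case in which this rate is exactly zero.
\end{remark}

\appendix

\section{A book that cannot be manipulated}\label{A.example}

A market whose prices are confined to a bounded interval has $W_T\leq C\nu_T$ and is not manipulable. We show here that, without Assumption \ref{A.cancel}, there is also a diffusive order-driven market that is not manipulable. In it no order ever waits behind another, and Theorem \ref{T.law} holds with $\lambda=2$.

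The book holds at most one order. When it is empty, limit orders of each sign $\ve$ arrive at rate $1$, at the price $P_{t-}$, and change $P$ by $\ve$. A resting order of sign $\ve$ is cancelled at rate $1$, which changes $P$ by $-\ve$, and is executed at rate $1$, which changes $P$ by $-2\ve$. While it rests, $P$ moves with velocity $3\ve$. Assumptions \ref{A.stat} and \ref{A.moment} hold for the stationary version, and $P$ is a martingale with $\sigma>0$.

Fix a strategy. Let $\widetilde q=q+\ve/2$ while the trader has a resting order of sign $\ve$, and $\widetilde q=q$ otherwise. The process $P-2\widetilde q$ does not jump at the trader's own messages. While his order rests, it has velocity $3\ve$ and jumps by $-3\ve$ at rate $1$. At other times its remaining jumps and its velocity are those of the undisturbed price. It is therefore a $\Q$-martingale. For
$$
\widetilde W:=\sum_{t\leq T}\Delta\widetilde q_t\,(P_T-P_t)=\int_0^T\widetilde q_{t-}\,dP_t
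$$
we obtain
$$
\E^\Q\widetilde W=2\,\E^\Q\int_0^T\widetilde q_{t-}\,d\widetilde q_t
\leq\E^\Q\widetilde q_T^{\,2}\leq\E^\Q\big[2q_T^2+\tfrac12\nu_T\big].
$$

It remains to compare $W_T$ with $\widetilde W$. A market order of the trader that executes an order of age $a$ contributes $1-3a$ to $W_T-\widetilde W$. A limit order of his that rests for a time $a$ before $T$ contributes $3a/2$ if it is executed, $(1-3a)/2$ if it is cancelled, and $-3a/2$ if it is still resting at $T$. Its mean resting time is at most $\frac12$. Hence $\E^\Q[W_T-\widetilde W]\leq\frac54\E^\Q\nu_T$, and (\ref{manip}) has nonpositive expectation when $C=2$.

\end{document}
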